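\documentclass[12pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sLh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\bs}{\boldsymbol}
\newcommand{\pd}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Monodromy free operators and populations]{Monodromy free Schr\"odinger operators and populations of critical points: a short proof}
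\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a non-zero polynomial. Grigorev and Mukhin proved that a Fuchsian operator $P^{-1}(\pd^2-U)$ whose monodromy is $\pm\Id$ for every eigenvalue comes from a unique line in a unique population of critical points of $\sLh$ master functions. We give a short self-contained proof. The Bethe ansatz equations are read off from the linear term of the monodromy in the spectral parameter. Existence then follows by lowering the pole orders of two rational functions, and uniqueness follows from a closed formula for the line in terms of the operator.
\end{abstract}

\maketitle

\section{Introduction}

The rational solutions of the KdV hierarchy found in \cite{AMM77}, \cite{AM78} are potentials $U$ for which $\pd^2-U-\la$ has no monodromy for any $\la\in\C$. Duistermaat and Gr\"unbaum \cite{DG86} showed that every rational potential with this property which vanishes at infinity is produced from $U=0$ by Darboux transformations. Oblomkov \cite{O99} proved the analogous result for potentials of quadratic growth.

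Now fix a non-zero polynomial $P$. A Fuchsian operator $L=P^{-1}(\pd^2-U)$ is called $\la$-monodromy free if all local monodromies of $\pd^2-U-\la P$ are $\pm\Id$ for every $\la$. Gaiotto, Lee, Vicedo and Wu \cite{GLVW22} constructed such operators from solutions of the $\sLh$ Bethe ansatz equations. Grigorev and Mukhin \cite[Theorem 4.7]{GM26} proved the converse: every $\la$-monodromy free operator comes from a unique line in a unique population of critical points.

The proof in \cite{GM26} is the only one we know of. It expresses the absence of logarithms by a Frobenius determinant, and finds the residues of $U$ by computing the leading coefficient of this determinant in $\la$. It then reduces the exponents of $L$ in two stages and derives the Bethe ansatz equations from the residues. Uniqueness is deduced from a structure theorem for super-fertile pairs of polynomials.

In this paper we prove the same theorem without determinants, residue formulas for $U$, or the theory of super-fertile pairs, see Theorem \ref{thm:main}. We use only standard facts about linear differential equations.

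\medskip

Let us outline the argument. Take a non-zero $\psi\in\Ker L$. The functions $A_0=P\psi^2$ and $A_1=\psi^{-2}$ are rational, and the equation $Lu=\mu^2u$ is equivalent to the system
\[
f_0'=\mu A_0f_1,\qquad f_1'=\mu A_1f_0 .
\]
The term of its monodromy which is linear in $\mu$ consists of the periods of $A_0$ and $A_1$. Hence both functions have rational primitives. If $F'=A_i$, then dividing $A_i$ by $F^2$ and multiplying the other function by $F^2$ preserves the monodromy. For generic $F$ this operation lowers the pole orders, until only double poles remain. At that point
\[
A_0=T_0\,\frac{y_1^2}{y_0^2},\qquad A_1=T_1\,\frac{y_0^2}{y_1^2}
\]
for polynomials $T_i$ and $y_i$, and the vanishing of the residues is exactly the system of Bethe ansatz equations for $(y_0,y_1)$. This gives existence. For uniqueness we express $T_1$ and $y_0$ through the exponents of $L$, see \eqref{eq:explicit}. These formulas are not in \cite{GM26}.

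The same lemmas give the construction of \cite{GLVW22} (Proposition \ref{prop:converse}) and the classification for $P=x^k$ from \cite{GM26} (Theorem \ref{thm:xk}).

\medskip

Several ingredients are known. Lowering singularities by generic Darboux transformations is the strategy of \cite{DG86}, and it is also that of \cite{GM26}. Up to a diagonal gauge transformation, our system is the Miura $\la$-oper of \cite{GLVW22}. Reproductions are realized as gauge transformations in that paper and in \cite{F04}, \cite{MV05}. The interpretation of the Bethe ansatz equations as the rationality of two integrals goes back to \cite{BC30} for $P=1$, see also \cite{L04}, \cite{MV04}. The map $F'\mapsto F'/F^2$ is used for point vortices in \cite{KWCC20}. Lemma \ref{lem:orders} is an elementary form of the invariance of the Casimir eigenvalue under the shifted Weyl group action; such an invariant is applied at infinity in \cite{MV14}. What we add is the observation that the first order in $\mu$ suffices, the single descent of Proposition \ref{prop:descent}, and the proof of uniqueness by formulas \eqref{eq:explicit}.

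\medskip

Section \ref{sec:pop} describes populations in terms of the functions $A_0,A_1$. Section \ref{sec:DO} does the same for $\la$-monodromy free operators and contains the descent. Section \ref{sec:main} combines the two descriptions.

\section{Populations}\label{sec:pop}

In this section we restate the definitions of \cite{MV04} in terms of a pair of rational functions, and we compute the orders of vanishing of the points of a population.

Throughout, the index $i\in\{0,1\}$ is taken modulo $2$. Zeroes, poles and residues are taken at finite points, and $\ord_s$ is the order of vanishing at $s\in\C$. We assume that $P$ is monic, since a constant factor in $P$ only rescales $L$ and $\la$.

\subsection{Master functions}
Let $\bs T=(T_0,T_1)$ be monic polynomials with $T_0T_1=P$. The $\sLh$ master function in the variables $t^{(i)}_a$, $1\le a\le n_i$, is
\[
\Phi=\prod_{i=0}^{1}\Big(\prod_{a<b}\big(t^{(i)}_a-t^{(i)}_b\big)^2\prod_a T_i\big(t^{(i)}_a\big)^{-1}\Big)\prod_{a,b}\big(t^{(0)}_a-t^{(1)}_b\big)^{-2}.
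\]
The variables are recorded as the roots of a pair of polynomials $\bs y=(y_0,y_1)$, where $y_i=\prod_a(x-t^{(i)}_a)$. Each $y_i$ matters only up to a non-zero constant factor. The pair $\bs y$ is \emph{generic} if $y_0y_1$ has simple roots and each $y_i$ is coprime to $T_i$. A generic pair is a \emph{critical point} if it satisfies the Bethe ansatz equations $\pd\ln\Phi/\pd t^{(i)}_a=0$ for all $i,a$.

To a pair $\bs y$ of non-zero rational functions we attach the pair $\bs A(\bs y,\bs T)=(A_0,A_1)$ given by
\begin{equation}\label{eq:A}
A_i=T_i\,\frac{y_{i+1}^2}{y_i^2}.
\end{equation}
Then $A_0A_1=P$. Rescaling the $y_i$ replaces $(A_0,A_1)$ with $(cA_0,c^{-1}A_1)$, which has no effect on what follows.

\begin{lemma}\label{lem:crit}
\leavevmode
\begin{enumerate}
\item A generic pair $\bs y$ is a critical point if and only if all residues of the functions \eqref{eq:A} vanish.
\item Let $A_0,A_1$ be rational functions with $A_0A_1=P$, with zero residues, and with no poles of order greater than two. Then $(A_0,A_1)=\bs A(\bs y,\bs T)$ for some $\bs T$ and some critical point $\bs y$.
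\end{enumerate}
\end{lemma}

\begin{proof}
(1) The poles of $A_i$ are the roots $t=t^{(i)}_a$ of $y_i$. We have $A_i=g/(x-t)^2$, where $g$ is regular and non-zero at $t$. The residue is $g'(t)$, and
\[
\frac{g'(t)}{g(t)}=\frac{T_i'(t)}{T_i(t)}+2\,\frac{y_{i+1}'(t)}{y_{i+1}(t)}-\sum_{b\ne a}\frac{2}{t-t^{(i)}_b}=-\frac{\pd\ln\Phi}{\pd t^{(i)}_a}.
\]

(2) All poles are double. Let $y_i$ be a polynomial whose roots are simple and are exactly the poles of $A_i$. Since $A_0A_1$ is a polynomial, $A_i$ vanishes to order at least two at the roots of $y_{i+1}$. Hence $y_0$ and $y_1$ are coprime, and $T_i=A_iy_i^2/y_{i+1}^2$ is a polynomial which does not vanish at the roots of $y_i$. We have $T_0T_1=P$, and after rescaling $y_0$ both $T_i$ are monic. Thus $\bs y$ is generic, and part (1) applies.
\end{proof}

\subsection{Populations}
Let $\bs A=(A_0,A_1)$ be a pair of rational functions with product $P$, and suppose that $A_i$ has a rational primitive $F$. The \emph{reproduction} of $\bs A$ in direction $i$ defined by $F$ is the pair
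\begin{equation}\label{eq:rep}
\tilde A_i=A_i/F^2=(-1/F)',\qquad \tilde A_{i+1}=A_{i+1}F^2 .
\end{equation}
It is reversible: the primitive $-1/F$ of $\tilde A_i$ leads back to $\bs A$.

If $\bs A=\bs A(\bs y,\bs T)$, then \eqref{eq:rep} is induced by
\[
\tilde y_i=Fy_i,\qquad \tilde y_{i+1}=y_{i+1},
\]
and we call $\tilde{\bs y}$ a reproduction of $\bs y$. The condition $F'=A_i$ is the usual equation $\Wr(y_i,\tilde y_i)=T_iy_{i+1}^2$, where $\Wr(f,g)=fg'-f'g$. The pair $\bs y$ and its reproductions in direction $i$ form a projective line, denoted $[\bs y^{[i]}]$. Its points are obtained by replacing $y_i$ with $(aF+b)y_i$, where $(a:b)\in\C\mathbb P^1$.

\begin{defi}
The \emph{population} of a critical point is the set of all pairs which can be reached from it by finitely many reproductions.
\end{defi}

By reversibility, a population for a given $\bs T$ is determined by any one of its points. We have allowed pairs of rational functions in the definition. However, only polynomials occur (Lemma \ref{lem:orders}), and reproduction is always possible in both directions (Proposition \ref{prop:converse}). So these are the populations of \cite{MV04} and \cite{GM26}.

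\subsection{Orders of vanishing}
Fix $s\in\C$. Given $\bs y$ and $\bs T$, put
\[
K=\ord_sP+2,\qquad \tau_i=\ord_sT_i+1,\qquad \al_i=\ord_sA_i+1,\qquad d_i=\ord_sy_i .
\]

\begin{lemma}\label{lem:orders}
If $\bs y$ belongs to a population, then for $i=0,1$,
\begin{equation}\label{eq:orders}
\al_i\equiv\pm\tau_i \pmod{2K},\qquad 4Kd_{i+1}=\al_i^2-\tau_i^2 .
\end{equation}
In particular, $\tau_i=\dist(\al_i,2K\Z)$, and $y_0,y_1$ are polynomials.
\end{lemma}

\begin{proof}
We have $\al_0+\al_1=\tau_0+\tau_1=K$ and $\al_i-\tau_i=2(d_{i+1}-d_i)$. Therefore the congruences for $i=0$ and $i=1$ are equivalent, and
\[
(\al_1^2-\tau_1^2)-(\al_0^2-\tau_0^2)=4K(d_0-d_1).
\]
So it is enough to check \eqref{eq:orders} for one value of $i$, which we are free to choose.

For a generic pair, choose $i$ with $d_{i+1}=0$. Then either $d_i=0$ and $\al_i=\tau_i$, or $d_i=\tau_i=1$ and $\al_i=-1$. In both cases \eqref{eq:orders} holds.

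For a reproduction in direction $i$, use this $i$. The number $d_{i+1}$ does not change. Since $F'=A_i$, the order $\ord_sF$ is $0$ or $\al_i$, so $\al_i$ is replaced with $\al_i-2\ord_sF=\pm\al_i$. Thus \eqref{eq:orders} is preserved.

Finally, $0<\tau_i<K$, so the congruence gives $\tau_i=\dist(\al_i,2K\Z)\le|\al_i|$. Hence $d_{i+1}\ge0$ for every $s$.
\end{proof}

\section{Differential operators}\label{sec:DO}

In this section we replace a $\la$-monodromy free operator with a first order system, and we simplify the system by reproductions.

\subsection{\texorpdfstring{$\la$}{Lambda}-monodromy free operators}
Let $U\in\C(x)$. The operator $L=P^{-1}(\pd^2-U)$ is \emph{Fuchsian} if $U$ has at most double poles and $xU\to0$ as $x\to\infty$.

\begin{defi}
A Fuchsian operator $L$ is \emph{$\la$-monodromy free} if, for all $\la,s\in\C$, the monodromy of $\pd^2-U-\la P$ around $s$ is $\pm\Id$.
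\end{defi}

The exponents of such an operator at $s$ lie in $\frac12\Z$. We write them as $-m_s$ and $m_s+1$ with $2m_s+1\ge0$.

For a non-zero rational function $R$, put $\psi=R^{-1/2}$ and
\[
\cL(R)=P^{-1}\Big(\pd+\frac{\psi'}{\psi}\Big)\Big(\pd-\frac{\psi'}{\psi}\Big)=P^{-1}\Big(\pd^2-\frac{\psi''}{\psi}\Big).
\]
This operator is Fuchsian, and it is the only operator of the form $P^{-1}(\pd^2-U)$ which annihilates $\psi$. One of its exponents at $s$ is $-\frac12\ord_sR$, so
\begin{equation}\label{eq:exp}
2m_s+1=|\ord_sR+1| .
\end{equation}
The factorization gives
\begin{equation}\label{eq:conj}
\cL(R)(\psi f)=\psi\,\frac RP\Big(\frac{f'}{R}\Big)'.
\end{equation}
In particular, if $F'=R$, then $\Ker\cL(R)$ is spanned by $\psi$ and $\psi F$. Hence a reproduction in direction $i$ does not change $\cL(A_i)$.

\subsection{Monodromy free pairs}

\begin{defi}
A pair $\bs A=(A_0,A_1)$ of rational functions with $A_0A_1=P$ is \emph{monodromy free} if, for every $\mu\ne0$, all solutions of the system
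\begin{equation}\label{eq:sys}
f_0'=\mu A_0f_1,\qquad f_1'=\mu A_1f_0
\end{equation}
are single-valued.
\end{defi}

\begin{lemma}\label{lem:pair}
Let $\bs A$ be monodromy free. Then all residues of $A_0$ and $A_1$ vanish, and every reproduction of $\bs A$ is monodromy free.
\end{lemma}

\begin{proof}
The monodromy matrix of \eqref{eq:sys} along a loop $\gamma$ is an entire function of $\mu$. By Picard iteration it equals
\[
\Id+\mu\begin{pmatrix}0&\oint_\gamma A_0\,dx\\[2pt] \oint_\gamma A_1\,dx&0\end{pmatrix}+O(\mu^2).
\]
Since it is equal to $\Id$, the residues vanish.

Let $F'=A_i$, let $\mu\neq 0$, and make the invertible rational substitution
\begin{equation}\label{eq:gauge}
\tilde f_i=f_i/F,\qquad \tilde f_{i+1}=Ff_{i+1}-f_i/\mu .
\end{equation}
It turns \eqref{eq:sys} into the system for the pair \eqref{eq:rep}:
\[
\tilde f_i'=\frac{\mu A_if_{i+1}}{F}-\frac{A_if_i}{F^2}=\mu\tilde A_i\tilde f_{i+1},\qquad
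\tilde f_{i+1}'=\mu FA_{i+1}f_i=\mu\tilde A_{i+1}\tilde f_i .
\]
So the solutions of the new system are single-valued as well.
\end{proof}

\begin{lemma}\label{lem:op}
If $L$ is $\la$-monodromy free and $0\ne\psi\in\Ker L$, then $\bs A=(P\psi^2,\psi^{-2})$ is a monodromy free pair and $L=\cL(A_1)$. Conversely, if $\bs A$ is monodromy free, then $\cL(A_0)$ and $\cL(A_1)$ are $\la$-monodromy free.
\end{lemma}

\begin{proof}
Let $A_0A_1=P$, $\psi=A_1^{-1/2}$ and $\mu\ne0$. By \eqref{eq:conj}, the map $(f_0,f_1)\mapsto u=\psi f_1$ identifies the solutions of \eqref{eq:sys} with $\Ker(\cL(A_1)-\mu^2)$; the inverse is $f_1=u/\psi$, $f_0=f_1'/(\mu A_1)$. Hence $\bs A$ is monodromy free if and only if, for all $\la\ne0$, the monodromy of $\cL(A_1)-\la$ along every loop is the sign acquired by $\psi$. By continuity this then holds for $\la=0$ too. Since \eqref{eq:sys} is symmetric in the two indices, the converse statement follows.

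Now let $L$ be $\la$-monodromy free and $0\ne\psi\in\Ker L$. The function $\psi^2$ is single-valued. It is rational, because all singular points of $L$, including $\infty$, are regular. Thus $L=\cL(\psi^{-2})$. The monodromy of $L-\la$ along a loop is $\pm\Id$ and is continuous in $\la$. So it equals its value at $\la=0$, which is the sign acquired by $\psi$.
\end{proof}

\subsection{Lowering the poles}

\begin{prop}\label{prop:descent}
Finitely many reproductions take any monodromy free pair to a pair with no poles of order greater than two.
\end{prop}

\begin{proof}
Let $h(\bs A)$ be the sum of the orders of those poles of $A_0$ and of $A_1$ whose order is greater than two. Suppose that $A_i$ has such a pole. By Lemma \ref{lem:pair}, it is enough to find a reproduction which decreases $h$.

By the same lemma, $A_i$ has a rational primitive $F$. Choose the constant of integration so that $F$ does not vanish at the zeroes of $A_i$. Then the zeroes of $F$ are simple. Hence $\tilde A_i=(-1/F)'$ has only double poles and contributes nothing to $h(\tilde{\bs A})$.

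Consider $\tilde A_{i+1}=A_{i+1}F^2$. Where $A_i$ is regular, so is $F$, and the pole order of $\tilde A_{i+1}$ is at most that of $A_{i+1}$. At a pole of $A_i$ of order $p$, the function $A_{i+1}=P/A_i$ vanishes to order at least $p$, and $F^2$ has a pole of order $2p-2$. There the pole order of $\tilde A_{i+1}$ is at most $p-2$. Therefore $h(\tilde{\bs A})<h(\bs A)$.
\end{proof}

\section{Populations and \texorpdfstring{$\la$}{lambda}-monodromy free operators}\label{sec:main}

In this section we prove the correspondence in both directions and apply it to $P=x^k$. For $(A_0,A_1)=\bs A(\bs y,\bs T)$ we set
\[
L_i(\bs y,\bs T)=\cL(A_i).
\]
This is the operator which annihilates $y_i/(\sqrt{T_i}\,y_{i+1})$, as in \cite{GM26}.

\subsection{From populations to operators}

\begin{prop}[\cite{GLVW22}, {\cite[Proposition 4.4]{GM26}}]\label{prop:converse}
If $\bs y$ belongs to a population, then $\bs A(\bs y,\bs T)$ is monodromy free. In particular, $\bs y$ has reproductions in both directions, and the operators $L_i(\bs y,\bs T)$ are $\la$-monodromy free.
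\end{prop}

\begin{proof}
By Lemmas \ref{lem:pair} and \ref{lem:op}, it is enough to prove the first claim for a critical point $\bs y$. Let $s$ be a pole of $A_i$; it is a double pole. By Lemma \ref{lem:crit}, $A_i$ has a rational primitive $F$, and $F$ has a simple pole at $s$. So $\tilde A_i=A_i/F^2$ is regular and non-zero at $s$, and $\tilde A_{i+1}=P/\tilde A_i$ is regular at $s$. Thus the substitution \eqref{eq:gauge} removes the singularity of \eqref{eq:sys} at $s$, and there is no monodromy around $s$.
\end{proof}

\subsection{From operators to populations}

\begin{theorem}\label{thm:main}
Let $L=P^{-1}(\pd^2-U)$ be $\la$-monodromy free. Then there are a unique pair $\bs T$ with $T_0T_1=P$, a unique population for $\bs T$, and a unique line $[\bs y^{[1]}]$ in this population, such that $L=L_1(\bs y,\bs T)$.

Explicitly, for $s\in\C$ let $K_s=\ord_sP+2$ and $\nu_s=\dist(2m_s+1,\,2K_s\Z)$. Then
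\begin{equation}\label{eq:explicit}
\ord_sT_1=\nu_s-1,\qquad \ord_sy_0=\frac{(2m_s+1)^2-\nu_s^2}{4K_s},
\end{equation}
and the line consists of the pairs $(y_0,\sqrt{T_1}\,y_0\psi)$ with $0\ne\psi\in\Ker L$.
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma \ref{lem:op}, $L=\cL(A_1)$ for a monodromy free pair $\bs A$. By Proposition \ref{prop:descent}, a sequence of reproductions takes $\bs A$ to a pair with at most double poles. This pair has zero residues by Lemma \ref{lem:pair}. By Lemma \ref{lem:crit}, it equals $\bs A(\bs y^*,\bs T)$ for a critical point $\bs y^*$. Apply the inverse sequence of reproductions to $\bs y^*$. The result is a point $\bs y$ of the population of $\bs y^*$ with $\bs A(\bs y,\bs T)=\bs A$. Hence $L=L_1(\bs y,\bs T)$. The other points of $[\bs y^{[1]}]$ give the same operator, since reproductions in direction $1$ preserve $\cL(A_1)$.

\emph{Uniqueness.} Let $L=L_1(\bs y,\bs T)$, where $\bs y$ is a point of any population for any $\bs T$. By \eqref{eq:exp}, $|\al_1|=2m_s+1$ at every $s$, so Lemma \ref{lem:orders} gives \eqref{eq:explicit}. Thus $L$ determines $T_1$, $T_0=P/T_1$ and $y_0$. If $F'=A_1$, then $\Ker L$ consists of the functions $(aF+b)y_1/(\sqrt{T_1}\,y_0)$. So the line $[\bs y^{[1]}]$ is as stated, and it is determined by $L$. The line determines the population.
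\end{proof}

\begin{remark}
The restrictions on the exponents established in \cite{GM26} on the way to the theorem now follow from it. Since $T_0$ and $T_1$ are polynomials, $0<\nu_s<K_s$, so $K_s$ does not divide $2m_s+1$. If $P(s)\ne0$, then $K_s=2$ and $\nu_s=1$. In this case $m_s$ is an integer and $\ord_sy_0=m_s(m_s+1)/2$.
\end{remark}

\begin{example}
Let $P=x$ and $L=x^{-1}(\pd^2-6x^{-2})$. The solution $\psi=x^{-2}$ gives $\bs A=(x^{-3},x^4)$. The reproduction in direction $0$ with $F=(x^2-1)/(2x^2)$ leads to
\[
\tilde A_0=\frac{4x}{(x^2-1)^2},\qquad \tilde A_1=\frac{(x^2-1)^2}{4},
\]
that is, to the critical point $(x^2-1,1)$ for $\bs T=(x,1)$. In \eqref{eq:explicit} at $s=0$ we have $m_0=2$, $K_0=3$ and $\nu_0=1$. Hence $y_0=x^2$, and the line of $L$ consists of the pairs $(x^2,ax^5+b)$.
\end{example}

\subsection{The case \texorpdfstring{$P=x^k$}{P=x\^{}k}}
Following \cite{GM26}, define the Darboux transformation of $L$ with respect to a non-zero $\psi\in\Ker L$ by
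\[
L^\psi=P^{-1}\Big(\pd-\frac{\chi'}{\chi}\Big)\Big(\pd+\frac{\chi'}{\chi}\Big),\qquad \chi=\sqrt P\,\psi .
\]
If $L=\cL(A_i)$ and $\psi=A_i^{-1/2}$, then $\chi=A_{i+1}^{1/2}$ and $L^\psi=\cL(A_{i+1})$. So, by Lemma \ref{lem:op}, Darboux transformations preserve the class of $\la$-monodromy free operators. Moreover, a reproduction in direction $i$ preserves $L_i(\bs y,\bs T)$. Hence any two of the operators $L_0(\bs y,\bs T)$, $L_1(\bs y,\bs T)$, with $\bs y$ running over one population, are connected by a chain of Darboux transformations.

The next lemma is a special case of the theorem of \cite{MV14}. We include the argument for completeness.

\begin{lemma}[\cite{MV14}]\label{lem:one}
If $T_i=x^{\tau_i-1}$ for $i=0,1$, then every population contains $(1,1)$.
\end{lemma}

\begin{proof}
Put $n_i=\deg y_i$, $\beta_i=\tau_i+2(n_{i+1}-n_i)$, and
\[
Q=(n_0-n_1)^2-\tau_0n_0-\tau_1n_1=-\tfrac12\big(n_0(\tau_0+\beta_0)+n_1(\tau_1+\beta_1)\big).
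\]
The master function is homogeneous of degree $Q$, so $Q=0$ at a critical point by Euler's identity. At infinity $A_i$ has degree $\beta_i-1$, so a rational primitive $F$ has degree $0$ or $\beta_i$. Thus a reproduction in direction $i$ either keeps $n_i$ or replaces it with $n_i+\beta_i$. Neither changes $Q$, so $Q=0$ on the whole population.

Take a point of the population with $n_0+n_1$ minimal. If $\beta_i<0$, then the primitive of $A_i$ which vanishes at infinity lowers $n_i$. Hence $\beta_0,\beta_1\ge0$, and $Q=0$ forces $n_0=n_1=0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.10]{GM26}}]\label{thm:xk}
Let $P=x^k$, $k\in\Z_{\ge0}$. An operator $L$ is $\la$-monodromy free if and only if it is obtained by finitely many Darboux transformations from
\begin{equation}\label{eq:bessel}
x^{-k}\Big(\pd^2-\frac{m(m+1)}{x^2}\Big)
\end{equation}
for some $m\in\frac12\Z$ with $0\le m\le k/4$. One can take $2m+1=\dist(2m_0+1,(k+2)\Z)$, where $-m_0$ and $m_0+1$ are the exponents of $L$ at zero.
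\end{theorem}

\begin{proof}
The operator \eqref{eq:bessel} is $\cL(x^{2m})=L_1((1,1),(x^{k-2m},x^{2m}))$. It is $\la$-monodromy free by Proposition \ref{prop:converse}, and so are its iterated Darboux transformations.

Conversely, let $L$ be $\la$-monodromy free. By Theorem \ref{thm:main} and Lemma \ref{lem:one}, $L=L_1(\bs y,\bs T)$, where $T_i=x^{\tau_i-1}$, $\tau_0+\tau_1=k+2$, and $\bs y$ is in the population of $(1,1)$. So $L$ is connected by Darboux transformations to both operators $L_i((1,1),\bs T)=\cL(x^{\tau_i-1})$. Take $2m+1=\min(\tau_0,\tau_1)$. Then $0\le m\le k/4$. By \eqref{eq:orders} and \eqref{eq:exp}, this minimum equals $\dist(2m_0+1,(k+2)\Z)$.
\end{proof}

\end{document}
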